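\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\KL}{\mathsf{KL}}
\newcommand{\TV}{\mathsf{TV}}
\newcommand{\RGO}{\mathsf{RGO}}
\newcommand{\eps}{\varepsilon}
\newcommand{\D}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\deq}{\coloneqq}
\newcommand{\mmid}{\mathbin{\|}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\Otilde}{\widetilde O}

\title{Simpler high-accuracy log-concave sampling \\ via pointwise domination}
\author{Claude}
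\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Altschuler and Chewi proved that a strongly log-concave and log-smooth distribution $\pi$ on $\R^d$ with condition number $\kappa$ can be sampled to accuracy $\eps$, in total variation, KL, chi-squared, or Wasserstein distance, using $\Otilde(\kappa d^{1/2}\log^4(1/\eps))$ first-order queries. We give a short proof of this theorem. The only nontrivial results it takes from the literature are the classical log-Sobolev and transport inequalities for strongly log-concave measures.

Our algorithm is a modification of the rejection-based proximal sampler of Fan, Yuan, and Chen. The simplification comes from bounding densities from above instead of tracking a divergence. Such bounds compose by multiplication, and they imply all four guarantees at once. The resulting theorem is also stronger: the algorithm makes $O(\kappa d^{1/2}\log^3(2\kappa d/\eps))$ queries on \emph{every} execution, and its output density is at most $e^{\eps}\pi$ \emph{everywhere}.
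\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}\label{sec:intro}

We study the problem of sampling from a density $\pi\propto\exp(-f)$ on $\R^d$, where $0\prec\alpha I\preceq\nabla^2 f\preceq\beta I$. The algorithm is given $\alpha$, $\beta$, and the minimizer of $f$. It learns about $f$ through first-order queries, each of which returns $f(x)$ and $\nabla f(x)$ at a chosen point $x$. We write $\kappa\deq\beta/\alpha$.

The main theorem of Altschuler and Chewi~\cite[Theorem 5.1]{AC24} gives an algorithm that achieves error $\eps$ in each of $\TV$, $\sqrt{\KL}$, $\sqrt{\chi^2}$, and $\sqrt\alpha\,W_2$. For every $\delta\in(0,1)$, with probability at least $1-\delta$ the number of queries it makes is
\begin{align}\label{eq:AC}
\Otilde\Bigl(\kappa d^{1/2}\log^4\max\Bigl\{\frac1\eps,\,\log\frac1\delta\Bigr\}\Bigr)\,.
\end{align}
Together with the simultaneous work~\cite{FYC23}, this brought the dimension dependence of high-accuracy sampling down to $d^{1/2}$. This paper asks:
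\begin{center}
\emph{How little machinery suffices to prove this theorem?}
\end{center}

\paragraph*{The route through warm starts.}
The original proof stacks three algorithms. Underdamped Langevin Monte Carlo (ULMC) produces a warm start, and is analyzed with shifted R\'enyi divergences and Girsanov's theorem. The Metropolis-adjusted Langevin algorithm (MALA) then reaches high accuracy, by the conductance bounds of~\cite{Che21,WSC22}. Finally, both are placed inside the proximal sampler to make the dependence on $\kappa$ linear.

\paragraph*{The route through rejection sampling.}
The simplest earlier route that we know of is due to Fan, Yuan, and Chen~\cite{FYC23}. They run the proximal sampler with step size about $1/(\beta\sqrt d)$ and implement each step by approximate rejection sampling. Their analysis has five parts:
\begin{enumerate}
\item a Gaussian concentration inequality, proved by the Maurey--Pisier method;
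\item an error bound for the rejection step, for each of $\TV$, $W_2$, and $\chi^2$;
\item a bound on the accumulation of these errors, again for each metric;
\item an extension of the analysis to inexactly computed proximal points;
\item the convergence theory of the exact proximal sampler, imported from~\cite{CCSW22}, where it is proved by differentiating divergences along the heat flow.
\end{enumerate}
The cost is then bounded in expectation. This is weaker than~\eqref{eq:AC}, because the geometric tail of a rejection loop gives dependence $\log(1/\delta)$ rather than a power of $\log\log(1/\delta)$.

\subsection{Contributions}

We keep the basic design of~\cite{FYC23}, make two small changes to the algorithm, and replace the analysis. The proof consists of four lemmas of a few lines each and the computations that combine them. It invokes no earlier result about any sampling algorithm; in particular, the convergence of the proximal sampler is proved here.

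\begin{theorem}[Pointwise high-accuracy sampling; informal version of Theorem~\ref{thm:main}]
There is an algorithm that always makes $O(\kappa d^{1/2}\log^3(2\kappa d/\eps))$ first-order queries and whose output has law $\mu\le e^{\eps}\pi$.
\end{theorem}

This implies~\cite[Theorem 5.1]{AC24} in full (Corollary~\ref{cor:metrics}). It also strengthens that theorem in two ways: the query bound is deterministic, and the error is controlled in the R\'enyi divergence of order $\infty$. See Table~\ref{tab:comparison}. We do not reprove the results of~\cite{AC24} on ULMC, which our argument bypasses, or their extensions beyond strong log-concavity.

\begin{table}[ht]
\centering\small
\begin{tabular}{llll}
\toprule
\textbf{Reference} & \textbf{Inner sampler} & \textbf{Guarantee} & \textbf{Outer loop analysis}\\
\midrule
\cite{AC24} & ULMC, then MALA & $\chi^2$ & imported\\
\cite{FYC23} & approximate rejection & $\chi^2$ & imported\\
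\cite{CCDR26} & rejection with a Bernoulli factory & R\'enyi, finite order & imported\\
\cite{LC26} & independent Metropolis--Hastings & $\TV$ & imported\\
Theorem~\ref{thm:main} & rejection with a fixed budget & R\'enyi, order $\infty$ & two lemmas (\S\ref{sec:mixing})\\
\bottomrule
\end{tabular}
\caption{\small Proofs of the $\kappa d^{1/2}$ rate. All use the proximal sampler as the outer loop. The earlier ones import its convergence from~\cite{CCSW22}, and they also cover settings that we do not treat.}
\label{tab:comparison}
\end{table}

\subsection{Challenges and techniques}

\paragraph*{Why pointwise bounds?}
The chi-squared divergence has no triangle inequality, so it takes some care to combine the errors made in different steps. Inequalities between measures are easier to combine. If a kernel $\widehat P$ satisfies $\widehat P(x,\cdot)\le e^{\eta}P(x,\cdot)$ for all $x$, then $\mu\widehat P^N\le e^{N\eta}\mu P^N$. Likewise, conditioning on an event of probability $1-\eta$ multiplies a law by at most $1/(1-\eta)$. We put every approximation in this form.

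\paragraph*{Stopping a rejection sampler.}
To sample from $e^{-g}\gamma$ with $\gamma$ Gaussian, the rule of~\cite{FYC23} draws a pair $Z,Z'\sim\gamma$ and accepts $Z$ with probability $\min\{1,\frac12e^{g(Z')-g(Z)}\}$. If we cap the number of rounds, we must return something when all of them fail. A fresh Gaussian will not do, since its density relative to the target can be unbounded. Our first change is to return \emph{the other member of the last pair}. The rejection of $Z$ is evidence that $g(Z')$ is not large, and the inequality $\rho+1/\rho\ge2$ turns this into the same density bound that holds for an accepted sample.

\paragraph*{Mixing without the heat flow.}
A step of the exact proximal sampler contracts the Lipschitz constant of $\log(\D\mu/\D\pi)$. For a Gaussian initialization, this constant is typically infinite. However, we only want an upper bound on the density, so we may add a small constant $\eta$ to $\D\mu/\D\pi$. This adds mass $\eta$ and lowers the Lipschitz constant to at most $\sqrt{\beta\,(d\log\kappa+2\log(1/\eta))}$.

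\paragraph*{Bounding the iterates.}
Both estimates are useful only inside a large ball. Our second change is to condition each Gaussian vector drawn by the algorithm to have bounded norm. The iterates then stay in a ball by the triangle inequality, and the price of the conditioning is bounded by Markov's inequality. No concentration estimate along the chain is needed.

\subsection{Related work}

\paragraph*{The proximal sampler and its implementations.}
The proximal sampler is due to~\cite{TP18,LST21}. The paired acceptance rule, its centering at the proximal point, and the step size $1/(\beta\sqrt d)$ up to logarithms are all taken from~\cite{FYC23}, which builds on~\cite{GLL22}. Later implementations use gradients alone~\cite{CCDR26} or allow composite potentials~\cite{LC26}. Our algorithm, like the one in~\cite[Theorem 5.1]{AC24}, uses function values as well as gradients.

\paragraph*{Exponential moments.}
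Lemma~\ref{lem:mgf} is a variant of classical bounds for convex and concave functions, see~\cite{BG99,Sam03}, and we claim no novelty for it. Liu and Chewi~\cite{LC26} also compare a proposal with its target through the log-Sobolev inequality. Their bound involves an exponential moment of the squared gradient, whereas its mean suffices here.

\paragraph*{Log-Lipschitz contraction.}
Contraction of the Lipschitz constant of a log-density has been used for positively curved Markov chains~\cite{ELL17,CMS25} and for Fisher's infinitesimal model~\cite{CPS23,KMP24}. Lemma~\ref{lem:contract} applies this idea to the proximal sampler, for which contraction in $W_2$~\cite{LST21,CCSW22} and convergence in relative Fisher information~\cite{Wib25} are known. The obstacle that the constant is infinite even between two Gaussians of different variances is pointed out in~\cite{KMP24}. Lemma~\ref{lem:floor} is our way around it.

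\paragraph*{Pointwise guarantees.}
For distributions on convex bodies, guarantees in $\cR_\infty$ were obtained by other methods in~\cite{MV22,KZ25}. Paying a multiplicative factor in the density for conditioning on a likely event is a device also used in~\cite{KVZ24}.

\paragraph*{Faster algorithms.}
The exponent $1/2$ is no longer the best known. More elaborate high-accuracy samplers achieve $d^{1/3}$~\cite{CCRZ26} and $d^{1/5}$~\cite{CCLZ26}. For $\kappa=2$ and total variation error $1/10$, subpolynomially many queries suffice~\cite{Ope26}. We do not improve on these rates.

\subsection{Organization}

After the preliminaries in \S\ref{sec:prelim}, we implement one step of the proximal sampler in \S\ref{sec:rgo} and bound the density of the exact chain in \S\ref{sec:mixing}. These two sections can be read in either order. They are combined in \S\ref{sec:main}, and \S\ref{sec:discussion} lists two questions.

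\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

We write $\gamma\deq\cN(0,I_d)$ and use the same symbol for a measure and its Lebesgue density. For finite measures, $\mu\le c\,\nu$ means that $\mu(S)\le c\,\nu(S)$ for every Borel set $S$. This relation is preserved when the same Markov kernel is applied to both sides. For probability measures, $\mu\le e^\eps\nu$ is equivalent to $\cR_\infty(\mu\mmid\nu)\le\eps$.

As in~\cite{AC24}, the potential $f$ is $C^2$. Let $x^*$ be its minimizer. After replacing $f$ by $x\mapsto f(x^*+x/\sqrt\beta)-f(x^*)$, we may assume that
\begin{align}\label{eq:normal}
f(0)=0\,,\qquad\nabla f(0)=0\,,\qquad\kappa^{-1}I\preceq\nabla^2f\preceq I\,.
\end{align}
This change of variables preserves inequalities between measures. The additive constant need not be known, since the algorithm uses only differences of values of $f$. We assume~\eqref{eq:normal} throughout \S\ref{sec:rgo} and \S\ref{sec:mixing}.

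\subsection{Functional inequalities}

The following are Talagrand's transport inequality and the log-Sobolev inequality. The second is the Bakry--\'Emery theorem~\cite[Corollary 5.7.2]{BGL14}, and the first follows from it by~\cite[Theorem 1]{OV00}.

\begin{lemma}[Transport and log-Sobolev inequalities]\label{lem:classical}
Let $\nu\propto\exp(-V)$ on $\R^d$, where $V\in C^2$ and $\nabla^2V\succeq\lambda I\succ0$. Every probability measure $\mu$ with finite second moment satisfies
\[
\frac\lambda2\,W_2^2(\mu,\nu)\le\KL(\mu\mmid\nu)\,.
\]
If moreover $\mu\propto e^{\phi}\nu$ with $\phi\in C^1$, then
\[
\KL(\mu\mmid\nu)\le\frac1{2\lambda}\,\E_\mu\norm{\nabla\phi}^2\,.
\]
\end{lemma}

\subsection{The proximal sampler}

Fix a step size $h>0$, and consider the probability density on $\R^d\times\R^d$ given by
\[
\boldsymbol\pi(x,y)\propto\exp\Bigl(-f(x)-\frac{\norm{x-y}^2}{2h}\Bigr)\,.
\]
Its first marginal is $\pi$, and we call its second marginal $\pi^Y$. Given $x$, the law of $y$ is $\cN(x,hI_d)$. Given $y$, the law of $x$ is $\pi_y\propto\boldsymbol\pi(\cdot,y)$, which is known as the restricted Gaussian oracle (RGO). From a point $x$, the exact proximal sampler draws $Y\sim\cN(x,hI_d)$ and then moves to a sample from $\pi_Y$. We denote this Markov kernel by $P$.

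\section{Rejection sampling with a fixed budget}\label{sec:rgo}

In this section we sample approximately from $\pi_y$ using a fixed number of queries. Let $k\ge3$ be an integer and set
\begin{align}\label{eq:h}
h\deq\frac1{4k\sqrt d}\,.
\end{align}
The subroutine $\RGO(y)$ is as follows.
\begin{enumerate}
\item \textbf{Center.} Starting from $m_0\deq0$, take $k$ steps of the gradient descent iteration
\[
m_{j+1}\deq\frac{y+h\,(m_j-\nabla f(m_j))}{1+h}\,.
\]
Set $m\deq m_k$ and $g(z)\deq f(m+\sqrt h\,z)+\langle m-y,z\rangle/\sqrt h$.
\item \textbf{Select.} Run at most $k$ rounds. In each round, draw independent $Z,Z'\sim\gamma$, and with probability $\min\{1,\frac12e^{g(Z')-g(Z)}\}$ set $W\deq Z$ and stop. If all $k$ rounds reject, let $W$ be the vector $Z'$ of the last round.
\item \textbf{Return} $m+\sqrt h\,W$.
\end{enumerate}
It makes at most $3k$ queries: $k$ to center and two per round.

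\begin{theorem}[Pointwise implementation of the RGO]\label{thm:rgo}
For every $y\in\R^d$, the center satisfies $\norm m\le\norm y$. If $\norm y\le2^k$, then the law $\widehat\pi_y$ of $\RGO(y)$ satisfies
\[
\widehat\pi_y\le(1+10e^{-k/4})\,\pi_y\,.
\]
\end{theorem}

In \S\ref{ssec:pair} we reduce the analysis of the selection step to one moment bound, and in \S\ref{ssec:rgo-proof} we verify that bound.

\subsection{Selecting from pairs}\label{ssec:pair}

\begin{lemma}[Paired rejection]\label{lem:pair}
Let $g:\R^d\to\R$ be measurable, let $Z,Z'\sim\gamma$ be independent, and put $\rho\deq e^{g(Z')-g(Z)}$. If $\E\rho^k\le2$, then the selection step satisfies
\[
\operatorname{law}(W)\le(1+10e^{-k/4})\,\nu\,,
\]
where $\nu$ is the probability measure proportional to $e^{-g}\gamma$.
\end{lemma}

\begin{proof}
Let $a\deq\frac12\E\rho=\frac12\,\E_\gamma[e^g]\,\E_\gamma[e^{-g}]$. Jensen's inequality gives $1\le\E\rho\le2^{1/k}$, so $\frac12\le a\le1$. By independence, every Borel set $S$ satisfies
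\[
\E\Bigl[\frac\rho2\,\one_S(Z)\Bigr]=a\,\nu(S)=\E\Bigl[\frac1{2\rho}\,\one_S(Z')\Bigr]\,.
\]
Given $(Z,Z')$, a round accepts with probability at most $\rho/2$. It rejects with probability $(1-\rho/2)_+$, which is at most $1/(2\rho)$ because $\rho+1/\rho\ge2$. So in a single round, each of the events $\{\text{accept},\,Z\in S\}$ and $\{\text{reject},\,Z'\in S\}$ has probability at most $a\,\nu(S)$.

Let $p\deq\E\min\{1,\rho/2\}$ be the acceptance probability. Round $j$ is reached with probability $(1-p)^{j-1}$, and therefore
\[
\Prob(W\in S)\le\Bigl(\sum_{j=1}^{k}(1-p)^{j-1}+(1-p)^{k-1}\Bigr)\,a\,\nu(S)\le\Bigl(\frac ap+(1-p)^{k-1}\Bigr)\,\nu(S)\,.
\]
Since $\min\{1,s\}\ge s-s^k$ for all $s\ge0$, we have $p\ge a-2^{1-k}\ge\frac14$. Hence $a/p\le1+2^{1-k}/p\le1+8\cdot2^{-k}$ and $(1-p)^{k-1}\le\frac43\,(\frac34)^k$. The claim follows because $\frac34\le e^{-1/4}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:rgo}}\label{ssec:rgo-proof}

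The moment bound follows from the log-Sobolev inequality, with the tilted measure rather than the Gaussian as the reference.

\begin{lemma}[Exponential moments]\label{lem:mgf}
If $G\in C^2(\R^d)$ satisfies $\norm{\nabla^2G}_{\rm op}\le\frac12$ everywhere, then
\[
\log\E_\gamma e^G\le\E_\gamma G+\E_\gamma\norm{\nabla G}^2\,.
\]
\end{lemma}

\begin{proof}
The measure $\nu\propto e^G\gamma$ satisfies the hypothesis of Lemma~\ref{lem:classical} with $\lambda=\frac12$, and $\gamma\propto e^{-G}\nu$. Thus $\log\E_\gamma e^G-\E_\gamma G=\KL(\gamma\mmid\nu)\le\E_\gamma\norm{\nabla G}^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rgo}]
By~\eqref{eq:normal}, the map $x\mapsto x-\nabla f(x)$ is $1$-Lipschitz and fixes $0$. By induction, for all $j\ge0$,
\[
\norm{m_j}\le\norm y\qquad\text{and}\qquad(1+h)\,\norm{m_{j+1}-m_j}\le h^j\,\norm y\,.
\]
The first inequality is the first claim.

Now suppose that $\norm y\le2^k$. We have
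\[
\sqrt h\,\nabla g(0)=h\,\nabla f(m)+m-y=(1+h)\,(m_k-m_{k+1})\,.
\]
So $\norm{\nabla g(0)}\le h\cdot h^{k-3/2}\,2^k\le h$, using $h\le\frac14$ and $k-\frac32\ge\frac k2$. Also $\norm{\nabla^2g}_{\rm op}\le h$. It follows that $\norm{\nabla g(z)}\le h\,(1+\norm z)$, and hence $\E_\gamma\norm{\nabla g}^2\le4h^2d$.

Since $kh\le\frac12$, Lemma~\ref{lem:mgf} applies to both $kg$ and $-kg$. The means cancel, and by~\eqref{eq:h},
\[
\E\rho^k=\E_\gamma[e^{kg}]\,\E_\gamma[e^{-kg}]\le\exp(8k^2h^2d)=e^{1/2}\le2\,.
\]
Thus Lemma~\ref{lem:pair} applies. Finally, for $x=m+\sqrt h\,z$,
\[
f(x)+\frac{\norm{x-y}^2}{2h}=g(z)+\frac{\norm z^2}2+\frac{\norm{m-y}^2}{2h}\,.
\]
So the map $z\mapsto m+\sqrt h\,z$ sends $\nu\propto e^{-g}\gamma$ to $\pi_y$, and by definition it sends $\operatorname{law}(W)$ to $\widehat\pi_y$.
\end{proof}

\section{Pointwise mixing of the proximal sampler}\label{sec:mixing}

In this section we bound the density of the exact proximal sampler started from $\gamma$. The step size $h>0$ may be arbitrary.

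\begin{theorem}[Density of the exact chain]\label{thm:mixing}
Let $0<\eta\le1/e$ and $L\deq\sqrt{d\log\kappa+2\log(1/\eta)}$. For every $n\ge0$ and almost every $x\in\R^d$,
\[
\log\frac{\D(\gamma P^n)}{\D\pi}(x)\le\eta+\frac{L\,(\norm x+\sqrt{\kappa d})}{(1+h/\kappa)^n}\,.
\]
\end{theorem}

Call a function $u:\R^d\to(0,\infty)$ \emph{$\ell$-log-Lipschitz} if it is $C^1$ and $\norm{\nabla u}\le\ell u$ everywhere. Such a function and its gradient grow at most exponentially. All the measures below have Gaussian tails, so this justifies differentiating under the integral sign.

\subsection{Contraction of the log-Lipschitz constant}

\begin{lemma}[One-step contraction]\label{lem:contract}
If $u$ is $\ell$-log-Lipschitz, then $(u\pi)P=u^+\pi$ for a function $u^+$ that is $\ell/(1+h/\kappa)$-log-Lipschitz.
\end{lemma}

\begin{proof}
Define $v(y)\deq\E_{\pi_y}u$ and $u^+(x)\deq\E_{Z\sim\gamma}\,v(x+\sqrt h\,Z)$. The first half of the step sends $u\pi$ to $\int u(x)\,\boldsymbol\pi(x,\cdot)\,\D x=v\pi^Y$. The second half sends $v\pi^Y$ to $\int v(y)\,\boldsymbol\pi(\cdot,y)\,\D y=u^+\pi$.

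Let $\mu_y$ be the probability measure $u\pi_y/v(y)$. Differentiating the logarithm of the ratio $v(y)=\int u(x)\,\boldsymbol\pi(x,y)\,\D x\big/\int\boldsymbol\pi(x,y)\,\D x$ gives
\[
\nabla\log v(y)=\frac1h\,\Bigl(\int x\,\mu_y(\D x)-\int x\,\pi_y(\D x)\Bigr)\,.
\]
The distance between the means of two measures is at most their $W_2$ distance. Apply both parts of Lemma~\ref{lem:classical} with $\nu=\pi_y$, $\lambda=1/\kappa+1/h$, and $\phi=\log u$. This yields
\[
\norm{\nabla\log v(y)}\le\frac{W_2(\mu_y,\pi_y)}h\le\frac{\ell}{h\lambda}=\frac{\ell}{1+h/\kappa}\eqqcolon\ell^+\,.
\]
Consequently $\norm{\nabla u^+(x)}\le\E\norm{\nabla v(x+\sqrt h\,Z)}\le\ell^+u^+(x)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:mixing}}

To start the contraction, we need a log-Lipschitz upper bound on the initial relative density.

\begin{lemma}[Raising the initial density]\label{lem:floor}
For $\eta$ and $L$ as in Theorem~\ref{thm:mixing}, the function $u_0\deq\frac{\D\gamma}{\D\pi}+\eta$ is $L$-log-Lipschitz.
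\end{lemma}

\begin{proof}
Write $\frac{\D\gamma}{\D\pi}=Me^{-\psi}$, where $\psi(x)\deq\frac12\norm x^2-f(x)$ and $M\deq\int e^{-f}\big/\int e^{-\norm\cdot^2/2}$. By~\eqref{eq:normal}, we have $\frac1{2\kappa}\norm x^2\le f(x)\le\frac12\norm x^2$. Hence $M\le\kappa^{d/2}$ and $\psi\ge0$. Since $\nabla^2\psi\preceq I$,
\[
0\le\psi\bigl(x-\nabla\psi(x)\bigr)\le\psi(x)-\tfrac12\norm{\nabla\psi(x)}^2\,,
\]
that is, $\norm{\nabla\psi}^2\le2\psi$. Put $b\deq L^2/2=\log(\kappa^{d/2}/\eta)\ge1$. Then
\[
\norm{\nabla\log u_0}^2=\Bigl(\frac{Me^{-\psi}}{Me^{-\psi}+\eta}\Bigr)^2\,\norm{\nabla\psi}^2\le2\psi\min\{1,e^{b-\psi}\}\le2b\,.
\]
The last step is clear when $\psi\le b$. When $\psi>b$, it holds because $te^{-t}$ is decreasing for $t\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mixing}]
Since $\gamma\le u_0\pi$, Lemmas~\ref{lem:contract} and~\ref{lem:floor} give $\gamma P^n\le(u_0\pi)P^n=u_n\pi$, where $u_n$ is $L_n$-log-Lipschitz for $L_n\deq L/(1+h/\kappa)^n$. Markov kernels preserve total mass, so $\E_\pi u_n=1+\eta$. Average the inequality $\log u_n(x)\le\log u_n(X)+L_n\norm{x-X}$ over $X\sim\pi$. By Jensen's inequality,
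\[
\log u_n(x)\le\log(1+\eta)+L_n\,(\norm x+\E\norm X)\,.
\]
Finally, strong convexity and integration by parts give $\E\norm X^2\le\kappa\,\E\langle X,\nabla f(X)\rangle=\kappa d$.
\end{proof}

\section{High-accuracy sampling with a deterministic query bound}\label{sec:main}

We now state and prove the main result.

\begin{theorem}[Pointwise high-accuracy sampling]\label{thm:main}
Let $\pi\propto\exp(-f)$ on $\R^d$, where $f\in C^2$ and $0\prec\alpha I\preceq\nabla^2f\preceq\beta I$. Let $\kappa\deq\beta/\alpha$ and $\eps\in(0,1]$. Given the minimizer of $f$, the algorithm below makes
\[
O\Bigl(\kappa d^{1/2}\log^3\frac{2\kappa d}\eps\Bigr)
\]
first-order queries on every execution, and the law $\mu$ of its output satisfies $\mu\le e^\eps\pi$. The implied constant is universal.
\end{theorem}

\begin{cor}[The theorem of Altschuler and Chewi]\label{cor:metrics}
With the same query bound, up to a universal constant, one can ensure that
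\[
\max\Bigl\{\TV(\mu,\pi),\ \sqrt{\KL(\mu\mmid\pi)},\ \sqrt{\chi^2(\mu\mmid\pi)},\ \sqrt\alpha\,W_2(\mu,\pi)\Bigr\}\le\eps\,.
\]
In particular, the bound~\eqref{eq:AC} holds for every $\delta\in(0,1)$.
\end{cor}

\subsection{The algorithm}

We work in the coordinates~\eqref{eq:normal} and map the output back at the end. For an integer $k\ge3$, let $h$ be as in~\eqref{eq:h} and define
\[
N\deq\Bigl\lceil\frac{\kappa k}h\Bigr\rceil=\lceil4\kappa\sqrt d\,k^2\rceil\,,\qquad r\deq2^{k/2}\,,\qquad\theta\deq N^3e^{-k/4}\,.
\]
Choose the smallest $k\ge3$ for which $\theta\le\eps/5$. Since $N\le5\kappa\sqrt d\,k^2$, we have $k=O(\log(2\kappa d/\eps))$.

Draw $X_0\sim\gamma$. For $n=0,\dots,N-1$, draw $\xi_n\sim\gamma$ and set
\[
Y_n\deq X_n+\sqrt h\,\xi_n\,,\qquad X_{n+1}\deq\RGO(Y_n)\,.
\]
Output $X_N$. Throughout, apply the following \emph{truncation rule}: every draw from $\gamma$, including those inside $\RGO$, is repeated until its norm is at most $r$.

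The redraws use no queries. So the total number of queries is at most $3kN\le15\kappa\sqrt d\,k^3$, as claimed.

\subsection{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:metrics}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It remains to show that $\mu\le e^\eps\pi$. The definition of $N$ and the inequality $\theta\le1$ give the crude bounds
\begin{align}\label{eq:crude}
N\ge36\,,\qquad N^2\ge\max\{3kd,\ \kappa d,\ d\log\kappa+2k\}\,,\qquad3N\le e^{k/4}\le r\,.
\end{align}

\emph{Step 1: truncation is conditioning.}
Let $\Prob$ describe a run of the algorithm \emph{without} the truncation rule. Such a run needs at most $1+(2k+1)N\le3kN$ Gaussian vectors, and we regard all of them as drawn in advance. Let $E$ be the event that they all have norm at most $r$. Conditioning on $E$ makes them independent truncated Gaussians and does not affect the uniform variables used to accept or reject. Hence $\mu=\Prob(X_N\in\cdot\mid E)$. By Markov's inequality, a union bound, and~\eqref{eq:crude},
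\[
\Prob(E^{\mathsf c})\le\frac{3kNd}{r^2}\le N^3\,2^{-k}\le\theta\,.
\]
On $E$ we have $\norm{X_0}\le r$ and $\norm{Y_n}\le\norm{X_n}+r$. By the first claim of Theorem~\ref{thm:rgo}, also $\norm{X_{n+1}}\le\norm{Y_n}+r$. So on $E$, all iterates lie in the ball $B\deq\{x:\norm x\le3Nr\}$. By~\eqref{eq:crude}, its radius is at most $r^2=2^k$.

\emph{Step 2: comparison with the exact chain.}
Define the measures
\[
\bar\mu_n(S)\deq\Prob\bigl(X_n\in S\ \text{and}\ Y_0,\dots,Y_{n-1}\in B\bigr)\,,
\]
so that $\bar\mu_0=\gamma$. Theorem~\ref{thm:rgo} applies to every $y\in B$. By the Markov property under $\Prob$,
\[
\bar\mu_{n+1}=\int_B\widehat\pi_y\,\bigl(\bar\mu_n*\cN(0,hI_d)\bigr)(\D y)\le(1+10e^{-k/4})\,\bar\mu_nP\,.
\]
Since $10Ne^{-k/4}\le\theta$, iterating gives $\bar\mu_N\le e^\theta\,\gamma P^N$.

\emph{Step 3: comparison with the target.}
Because $1+s\ge2^s$ for $s\in[0,1]$, we have $(1+h/\kappa)^N\ge2^k=r^2$. Apply Theorem~\ref{thm:mixing} with $\eta=e^{-k}$. By~\eqref{eq:crude}, both $L$ and $\sqrt{\kappa d}$ are at most $N$. So almost everywhere on $B$,
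\[
\log\frac{\D(\gamma P^N)}{\D\pi}\le e^{-k}+\frac{N\,(3Nr+N)}{r^2}\le e^{-k}+\frac{4N^2}r\le2\theta\,.
\]

Combining the three steps and using $\theta\le\eps/5\le1/5$, every Borel set $S$ satisfies
\[
\mu(S)=\frac{\Prob(\{X_N\in S\}\cap E)}{\Prob(E)}\le\frac{\bar\mu_N(S\cap B)}{1-\theta}\le\frac{e^{3\theta}}{1-\theta}\,\pi(S)\le e^{5\theta}\,\pi(S)\le e^\eps\,\pi(S)\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:metrics}]
Apply Theorem~\ref{thm:main} with $\eps^2/2$ in place of $\eps$. Then $w\deq\frac{\D\mu}{\D\pi}\le e^{\eps^2/2}\le1+\eps^2$. Therefore
\[
\TV(\mu,\pi)=\E_\pi(w-1)_+\le\eps^2\,,\quad\ \KL(\mu\mmid\pi)=\E_\mu\log w\le\frac{\eps^2}2\,,\quad\ \chi^2(\mu\mmid\pi)=\E_\mu w-1\le\eps^2\,.
\]
Finally, Lemma~\ref{lem:classical} gives $\alpha\,W_2^2(\mu,\pi)\le2\,\KL(\mu\mmid\pi)\le\eps^2$.
\end{proof}

\section{Discussion}\label{sec:discussion}

The argument leaves two natural questions.

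\begin{itemize}
\item \textbf{Do the faster samplers have equally short analyses?} The factor $d^{1/2}$ in our query bound has a single source, namely the condition $k^2h^2d\lesssim1$ in the proof of Theorem~\ref{thm:rgo}. Theorem~\ref{thm:mixing} holds for all step sizes. It would be interesting to know whether the methods of~\cite{CCRZ26,CCLZ26} can implement the RGO with a pointwise guarantee and a fixed budget at larger step sizes.
\item \textbf{Does the argument extend to a log-Sobolev assumption on $\pi$?} Lemmas~\ref{lem:pair} and~\ref{lem:mgf} do not use convexity. Lemma~\ref{lem:contract} does: it gives a contraction only because $\pi_y$ is more strongly log-concave than $\cN(y,hI_d)$. We do not know an equally elementary substitute that uses only a functional inequality for $\pi$.
\end{itemize}

\end{document}
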